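# Approximating $H$-free edge modification: a dichotomy for all $H$ on at least ten vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

The $H$-free Edge Deletion, Completion and Editing problems ask for the fewest edge removals, additions, or changes of either kind that leave a graph without an induced copy of $H$. Bliznets, Cygan, Komosa and Pilipczuk ruled out $\mathrm{poly}(\mathsf{OPT})$-approximation for deletion and completion when $H$ is 3-connected and has at least two non-edges.

We classify all three problems for every $H$ on at least ten vertices: unless $\mathrm P=\mathrm{NP}$, only the trivial cases admit such an approximation. To handle complete graphs with one edge removed, we prove that Min Horn Deletion on $V$ variables is NP-hard to approximate within $V^{1-\varepsilon}$, which is optimal.

The classification does not extend to all graphs on five vertices, because we give $\mathrm{poly}(\mathsf{OPT})$-approximations for deletion and editing when $H$ is $K_5$ without two incident edges. We also give one for Cograph Edge Deletion.

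## 1 Introduction

In an edge modification problem we want to move a graph into a prescribed class by changing few adjacencies. We study classes defined by one forbidden induced subgraph $H$. In *$H$-free Edge Deletion* edges may only be removed, in *Completion* they may only be added, and in *Editing* both operations are allowed. All three problems are fixed-parameter tractable [6], and it is known exactly when they are NP-hard [1].

Their main difficulty is that destroying one copy of $H$ can create another. Cai and Cai [7] used this to exclude polynomial kernels when $H$ is 3-connected and has at least two non-edges. Marx and Sandeep [15] conjectured that only trivial cases have polynomial kernels once $H$ has at least five vertices. Bel Houari-Durand, Eiben and Wahlström [2] refuted the deletion version with the *prison*, which is $K_5$ without two incident edges.

Bliznets, Cygan, Komosa and Pilipczuk [4] began the study of approximability. For 3-connected $H$ with at least two non-edges, their main theorem excludes $\mathrm{poly}(\mathsf{OPT})$-approximation of deletion and completion. They proved the same for cycles on at least four vertices and paths on at least five, and asked about $P_4$. They also showed that deletion for $H=K_n\setminus e$, $n\ge5$, is equivalent to Min Horn Deletion, whose approximability was left open by Khanna et al. [13]. Belova and Bliznets [3] extended this equivalence to editing. They also conjectured a classification for all $H$ on at least five vertices and reduced it to finitely many unresolved graphs.

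**Our motivation and results.** We want a classification that depends neither on unresolved small graphs nor on the status of Min Horn Deletion. We obtain one for all but finitely many $H$.

**Theorem 1.** *Let $H$ have at least ten vertices, and assume $\mathrm P\ne\mathrm{NP}$. A polynomial-time $\mathrm{poly}(\mathsf{OPT})$-approximation exists*

- *for $H$-free Edge Deletion if and only if $H$ is complete or has at most one edge;*
- *for $H$-free Edge Completion if and only if $H$ is edgeless or has at most one non-edge;*
- *for $H$-free Edge Editing if and only if $H$ is complete or edgeless.*

*If $H$ has at least two edges and at least two non-edges, then under the Exponential Time Hypothesis (ETH) none of the three problems has such an approximation even in time $2^{o(\mathsf{OPT})}n^{O(1)}$.*

One ingredient applies to graphs of any size and contains the main theorem of [4]. A *witness* for $H$ is a 3-connected induced subgraph of $H$ or of $\overline H$ that has at least two non-edges.

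**Theorem 2.** *If $H$ has a witness, then none of the three problems has a $\mathrm{poly}(\mathsf{OPT})$-approximation in polynomial time unless $\mathrm P=\mathrm{NP}$, or in time $2^{o(\mathsf{OPT})}n^{O(1)}$ unless ETH fails.*

The hardness previously known for Min Horn Deletion on $V$ variables was a factor $2^{\log^{1-\varepsilon}V}$ [13]; see also [9] for monotone formulas. We match the trivial factor $V$ up to $V^{\varepsilon}$.

**Theorem 3.** *For every $\varepsilon>0$ it is NP-hard to distinguish Min Horn Deletion instances with optimum at most $V^\varepsilon$ from those with optimum greater than $V^{1-\varepsilon}$.*

Hence every Min Horn Deletion-complete problem is NP-hard to approximate within some polynomial factor. The reduction in [4] multiplies costs by a polynomial in $V$, so the next result needs a separate reduction.

**Theorem 4.** *For $H=K_n\setminus e$ with $n\geq5$, neither deletion nor editing has a polynomial-time $\mathrm{poly}(\mathsf{OPT})$-approximation unless $\mathrm P=\mathrm{NP}$.*

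One would like to replace "ten" by "five" in Theorem 1, as in the conjectures of Marx and Sandeep. That statement is false, by the first part of the following theorem. The second part answers the question of [4] about $P_4$.

**Theorem 5.** *A solution of size $O(\mathsf{OPT}^4)$ can be found in polynomial time for (a) Prison-free Edge Deletion and Prison-free Edge Editing, and (b) Cograph Edge Deletion.*

**Our techniques.** Following [4, 7], we encode satisfiability in a small set of vertex pairs and protect other pairs by many copies of $H$. We protect both edges and non-edges, so one reduction serves all three problems and survives complementation. We also use a variant of the removal of low-degree vertices from [1], which was developed further in [15, 3]. A large graph without a witness turns out to contain a near-clique on six vertices, up to complementation. We treat such graphs by direct constructions.

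Theorem 3 uses no PCP. Polynomial gaps for variants of the monotone circuit problem, such as circuits with nondeterminism, were obtained by Umans [17] using dispersers. Marx [14] amplified gaps for monotone circuits by hashing, in the parameterized setting. We show that list recovery for a code of Guruswami, Umans and Vadhan [11] can be carried out by a monotone circuit of polynomial size.

**Outline.** Section 2 fixes terminology. Section 3 proves Theorem 2. Section 4 treats large graphs with at least two edges and two non-edges. Section 5 proves Theorems 3 and 4 and completes Theorem 1. Section 6 proves Theorem 5, and Section 7 lists what remains open.

## 2 Preliminaries

### 2.1 Basic graph definitions

Graphs are simple, copies are induced, and $h=|V(H)|$. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. Two disjoint sets are *complete* to each other if all pairs between them are edges, and *anticomplete* if none is.

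A graph is *3-connected* if it has at least four vertices and stays connected after deleting any set of at most two. We apply the same word to vertex sets that induce such graphs. Every other graph on at least four vertices has *sides*: two nonempty anticomplete sets that cover all but at most two vertices. If two anticomplete sets have at least three vertices each, their union is 3-connected in the complement.

### 2.2 Problems and approximation algorithms

A $\mathrm{poly}(\mathsf{OPT})$-approximation returns a solution of size at most $q(\mathsf{OPT})$ for a fixed polynomial $q$, which we may take to be nondecreasing. Complementing both $H$ and the input exchanges deletion with completion and preserves editing.

If $H$ has at most one edge, then every deletion is forced or the instance is infeasible. If $H$ is complete, then deleting a maximal family of edge-disjoint copies is a constant-factor approximation for deletion and editing. With complementation, this gives the positive cases of Theorem 1.

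As in [4], Min Horn Deletion is the problem of satisfying unit clauses and clauses $x\to y\vee z$ with the fewest true variables. We allow $y=z$; this can be simulated with a variable fixed to false.

### 2.3 Satisfiability and resistant graphs

Under ETH, 3SAT has no $2^{o(|\varphi|)}$-time algorithm, where $|\varphi|$ counts occurrences of literals [12]. By a standard linear-size transformation [16], we may assume that every clause has two or three literals on distinct variables and that every literal occurs at most twice.

Let $G$ be a graph with a set of vertex pairs called *free*. An *$L$-variant* of $G$ is obtained by changing any free pairs and at most $L$ other pairs.

**Definition 6.** A graph $H$ is *resistant* if, given $\varphi$ and an integer $L$ in unary, one can compute in polynomial time a graph $G$ with $O(|\varphi|)$ free pairs such that:

- **(Y)** if $\varphi$ is satisfiable, then some $0$-variant of $G$ is $H$-free;
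- **(N)** if some $L$-variant of $G$ is $H$-free, then $\varphi$ is satisfiable.

The hidden constant depends only on $H$.

Clearly $H$ is resistant if and only if $\overline H$ is.

**Lemma 7.** *If $H$ is resistant, then the conclusion of Theorem 2 holds for $H$.*

*Proof.* Suppose an algorithm returns solutions of size at most $q(\mathsf{OPT})$. Let $k=O(|\varphi|)$ bound the number of free pairs, and take $L=q(k)$. Start with all free pairs present for deletion and editing, and with all absent for completion. Then $\mathsf{OPT}\le k$ if $\varphi$ is satisfiable, and $\mathsf{OPT}>L$ otherwise. So we can decide $\varphi$ by running the algorithm for the time it is allowed when $\mathsf{OPT}\le k$. ∎

## 3 Hardness for graphs with a witness

### 3.1 Networks of gadgets

A *gadget* is a copy of $H$ in which some vertices are *terminals* and some pairs of terminals are *ports*. Unless stated otherwise, all its vertices are terminals. A *network* is obtained from disjoint gadgets by identifying ports, and the resulting pairs are free. A port of a gadget is *flipped* if its adjacency differs from that of the corresponding pair of $H$.

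Fix an edge $e$ and a non-edge $f$ of $H$. We turn a network into a graph $G$ in two steps.

1. In each gadget, replace the set of non-terminals by $L+1$ pairwise anticomplete copies of it, called *sheets*.
2. On every pair $uv$ of terminals of a gadget that is not a port, glue $L+1$ *guards*. If $uv$ is an edge, these are copies of $H+f$ glued along $f$. Otherwise they are copies of $H-e$ glued along $e$.

A *wire* is a path of gadgets in which consecutive gadgets share a port, and in which $h+1$ of the shared ports are pairwise disjoint and belong to no further gadget. In all our networks, removing any one of these ports from each wire makes the incidence graph of gadgets and free pairs acyclic. No vertex is carried along a whole wire. Thus the gluing identifies no two vertices of one gadget, and two gadgets share a pair of vertices only if it is a common port.

**Lemma 8.** *(a) In every $H$-free $L$-variant of $G$, each gadget has a flipped port.*

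*(b) In every $0$-variant of $G$, each 3-connected set $W$ of at most $h$ vertices lies in one guard, or in one gadget with its sheets.*

*Proof.* (a) If a guarded pair were changed, one of its $L+1$ guards would contain no other changed pair and would induce $H$. So no guarded pair is changed. In each gadget, some sheet has no changed pair inside it or between it and the terminals. This sheet and the terminals induce $H$ unless a port is flipped.

(b) A guard is attached along two vertices. So if $W$ contains any other vertex of a guard, then $W$ lies in that guard. Otherwise, note that $W$ misses one of the $h+1$ disjoint ports of each wire. After removing these ports, the gadgets are glued along pairs in the pattern of a forest. No such pair separates $W$, so $W$ lies in one gadget. ∎

**The network of a formula.** Suppose $H$ has two non-edges $f_1,f_2$ and three edges $e_1,e_2,e_3$, with $e_1$ and $e_2$ disjoint. Use $e=e_1$ and $f=f_1$ for the guards.

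First replace each occurrence of a literal $\ell$ in $\varphi$ by a fresh variable $y_{h+1}$, and add the clauses
$$\ell\vee\neg y_1,\quad y_1\vee\neg y_2,\quad\dots,\quad y_h\vee\neg y_{h+1},$$
where $y_1,\dots,y_h$ are also fresh. This preserves satisfiability. Every literal $\ell$ of the new formula gets a free pair $p_\ell$.

- The *variable gadget* of $x$ has ports $f_1,f_2$, identified with $p_x,p_{\neg x}$.
- The *clause gadget* of a clause with $j$ literals has ports $e_1,\dots,e_j$, identified with the pairs of its literals.

The added chains are wires, since $p_{y_1},\dots,p_{y_{h+1}}$ are pairwise disjoint.

Property (N) follows from Lemma 8(a). Indeed, $p_x$ and $p_{\neg x}$ are never both absent, and every clause has a literal whose pair is absent.

Given a satisfying assignment, let $G^*$ be the $0$-variant in which $p_\ell$ is present exactly when $\ell$ is false. A *piece* is a guard, or the terminals of a gadget together with one sheet if there are sheets. In $G^*$,

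$$\text{every piece is } H+f_1,\ \ H+f_2,\ \text{ or } H \text{ minus a nonempty subset of }\{e_1,e_2,e_3\}.\tag{1}$$

To prove that $H$ is resistant, it remains to show that $G^*$ is $H$-free.

**Lemma 9.** *Every 3-connected graph $H$ with at least two non-edges is resistant.*

*Proof.* Let all vertices be terminals. By Lemma 8(b), a copy of $H$ in $G^*$ is a piece. By (1), no piece has as many edges as $H$. ∎

### 3.2 Removing the connectivity assumption

Call a nonempty set $A$ *thin* if $|A|\le2$ and $|N(A)|\le2$.

**Lemma 10.** *Let $U$ be the union of the thin sets of $H$. If $H-U$ is resistant, then so is $H$.*

*Proof.* Take the graph $G$ constructed for $H-U$. For every injection of $V(H)\setminus U$ into $V(G)$, add $L+1$ copies of $H[U]$, joined to the image as in $H$.

In an $L$-variant, every copy of $H-U$ on the old vertices extends to a copy of $H$ through an unchanged copy of $H[U]$. This gives (N).

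Every new vertex lies in a thin set, and it still does in any induced subgraph containing it. So in a copy of $H$ inside a $0$-variant, new vertices can only represent vertices of $U$. The old vertices then contain a copy of $H-U$. This gives (Y). ∎

**Lemma 11.** *Every graph with a witness is resistant.*

*Proof.* We use induction on $h$. By complementation, assume the witness is $H[W]$. If $H$ is 3-connected, apply Lemma 9. Since $|W|\geq5$, the set $W$ avoids every thin set. So if $H$ has a thin set, apply the induction hypothesis and Lemma 10.

Otherwise $H$ has sides $A,B$. As no set is thin, each side has at least three vertices and contains an edge. Hence $\overline H[A\cup B]$ is a witness.

Repeating the argument for $\overline H$, we are done unless $\overline H$ has sides $C,D$ with at least three vertices each. In that case each of $A,B$ meets $C\cup D$, and each of $C,D$ meets $A\cup B$. Up to renaming, there are vertices $u\in A\cap C$ and $v\in B\cap D$. They are non-adjacent in both $H$ and $\overline H$, a contradiction. ∎

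Lemmas 7 and 11 prove Theorem 2.

## 4 Hardness for large $H$

In this section we prove the following.

**Lemma 12.** *Every graph with at least ten vertices, two edges and two non-edges is resistant.*

### 4.1 Near-cliques with attached vertices

Suppose $H$ has no witness, and let $R$ be an inclusion-maximal 3-connected set with $|R|\ge6$. Then $H[R]$ has at most one non-edge. By maximality, every vertex outside $R$ has at most two neighbours in $R$; call it an *ear* if it has exactly two. For $r\in R$, let $\deg(r)$ count the neighbours of $r$ *outside* $R$.

**Lemma 13.** *In this setting, let $x$ be an ear with neighbours $a,b\in R$, and let $c,d$ be two other vertices of $R$. Then $H$ is resistant if*

*(i) $\deg(a)\le\min(\deg(c),\deg(d))$, or*

*(ii) $cd$ is a non-edge.*

*Proof.* Use the network of a formula with $e_1,e_2,e_3$ inside $R$, $f_1=xc$ and $f_2=xd$. In variable gadgets, only $x,c,d$ are terminals. Suppose $G^*$ contains a copy of $H$, and let $R'$ represent $R$ in it.

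By Lemma 8(b), $R'$ lies in one guard or one gadget. In a variable gadget it contains at least three non-terminals, so meeting two sheets would give it two non-edges. Hence $R'$ lies in one piece, whose vertices we identify with $V(H)$.

We claim that $R'=R$. By (1), $H[R']$ has at most two non-edges. It has at least six vertices, so it is 3-connected. If $R'\neq R$, then maximality of $R$ gives a set $S$ of at most two vertices that disconnects $H[R\cup R']$. Both $R\setminus S$ and $R'\setminus S$ are connected, so they are disjoint and anticomplete. Each has at least four vertices, and their union gives a witness in $\overline H$. This contradiction proves the claim.

The piece therefore has not lost an edge of $R$, so it is $H+xc$ or $H+xd$. Now $x$ has three neighbours in $R$, so $x$ is not in the copy of $H$. Moreover, all neighbours of $R\setminus\{c,d\}$ lie in the piece.

Let $\deg'(r)$ count the neighbours of $r$ outside $R$ in the copy. We have $\deg'(r)\le\deg(r)$ for $r\notin\{c,d\}$, with strict inequality for $r=a$. On the other hand, $\deg'$ is obtained from $\deg$ by an automorphism of $H[R]$.

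In case (i), fewer vertices have $\deg'(r)\ge\deg(a)$ than have $\deg(r)\ge\deg(a)$, a contradiction. In case (ii), the automorphism preserves $\{c,d\}$, but the sum of $\deg'$ over $R\setminus\{c,d\}$ is smaller than that of $\deg$. This is again a contradiction. ∎

### 4.2 Stars, books and complete bipartite graphs

The *book* $B_s$ consists of an edge and $s$ pairwise non-adjacent common neighbours of its ends.

A *big clique* is a clique of $2L+2$ new vertices, all with the same neighbours outside it. To *attach* one to a set $Z$ means to make it complete to $Z$. In an $L$-variant, each big clique has two vertices incident with no changed pair. When proving (N), we always represent big cliques by such vertices.

**Lemma 14.** *The graphs $K_{1,s}$ for $s\ge6$, and $B_s$ and $K_{2,s}$ for $s\geq4$, are resistant.*

*Proof.* Let $X$ contain a vertex $w_C$ for each clause $C$ and vertices $a_o,b_o$ for each occurrence $o$ of a literal. The free pairs are the pairs $a_ob_o$, and the pairs $w_Ca_o$ with $o$ in $C$. Their ends are called *partners*. There are no other edges inside $X$. The *demands* are the sets

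- $\{w_C\}\cup\{a_o:o\text{ in }C\}$, for each clause $C$;
- $\{a_o,b_o,a_{o'},b_{o'}\}$, for each two occurrences $o,o'$ of opposite literals.

A demand has at most four vertices, and a free pair lies in at most two demands. No demand contains both $w_C$ and $b_o$.

If $\varphi$ is satisfiable, choose one true occurrence in each clause. Take $w_Ca_o$ for the chosen occurrences and $a_ob_o$ for the others. This is a matching $M$ with an edge in every demand, and we use it for (Y).

Conversely, suppose a graph on $X$ has the following properties:

- **(A)** every edge is a free pair;
- **(B)** no $a_o$ is adjacent to both its partners;
- **(C)** every demand contains an edge.

Then the occurrences $o$ with $w_Ca_o$ present meet every clause and include no two opposite ones, so $\varphi$ is satisfiable. For (N) it therefore suffices to enforce (A)–(C).

*The star $K_{1,s}$.* Create big cliques $D_u,E_u$ for $u\in X\cup\{0\}$, and a big clique $Q_Y$ for each demand $Y$. Make them pairwise complete, except that $D_u$ is anticomplete to $E_u$ for each $u$. Their union $K$ has independence number two. For $u\in X$, join $E_u$ to $u$, and join $D_u$ to $u$ and its partners. Join $Q_Y$ to $Y$. Attach $s-3$ big cliques to each $u\in X$, and $s-2-|Y|$ to each $Q_Y$.

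Each violation gives a star whose leaves are the cliques attached to its centre together with the following:

- if a non-free pair $uv$ is an edge, the centre is $u$ and the further leaves are $E_u,D_u,v$;
- if (A) holds and (B) fails, the centre is $a_o$ and the further leaves are $E_{a_o},w_C,b_o$;
- if a demand $Y$ is independent, the centre is in $Q_Y$ and the further leaves are $D_0,E_0$ and $Y$.

For (Y), the neighbourhood of $u\in X$ is covered by $s-1$ cliques. These are its attached cliques, $D_u$ with the $M$-neighbour of $u$ if there is one, and the rest of $N(u)\cap K$. A vertex of $Q_Y$ has at most $(s-2-|Y|)+2+(|Y|-1)=s-1$ independent neighbours. A vertex of $D_u$ or $E_u$ has at most two in $K$ and three in $X$. The neighbourhood of any other vertex is a clique.

*The book $B_s$.* Add a vertex $z$ complete to $X$, and declare each $\{z,u\}$ with $u\in X$ a further demand. For each demand $Y$, attach a big clique $Q_Y$ to $Y$, and attach $s-|Y|$ big cliques to $Q_Y$. Attach $s$ big cliques to each non-free pair in $X$, and $s-3$ to each $\{z,a_o\}$.

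An independent demand $Y$ gives a book on two vertices of $Q_Y$. So (C) holds and $z$ stays complete to $X$. A non-free edge in $X$ gives a book on that edge, so (A) holds. If (B) fails, then $za_o$ has $s$ independent common neighbours: $w_C$, $b_o$, $Q_{\{z,a_o\}}$ and the $s-3$ further cliques.

For (Y), we bound the number of independent common neighbours of an edge. It is at most

- $s-1$ for an edge inside $Q_Y$;
- $3$ for an edge between $Q_Y$ and $Y$;
- $1+1+(s-3)$ for an edge $zu$ with $u\in X$;
- $3$ for an edge of $M$, from $z$ and at most two demands;
- $2$ for an edge with an end in any other big clique.

*The graph $K_{2,s}$.* For each demand $Y$, attach big cliques $Q_Y$ and $Q'_Y$ to $Y$, and attach $s-|Y|$ big cliques to $Q_Y\cup Q'_Y$. Make all the $Q_Y$ one clique and all the $Q'_Y$ another. For each non-free pair $uv$ in $X$, in one fixed order, attach a big clique $J_{uv}$ to $v$, and attach $s-1$ big cliques to $J_{uv}\cup\{u\}$. For each occurrence $o$ in a clause $C$, attach $s-1$ big cliques to $\{w_C,b_o\}$.

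A violation of (A) gives $s$ independent common neighbours of $u$ and $J_{uv}$. Given (A), a violation of (B) does so for $w_C$ and $b_o$. A violation of (C) does so for $Q_Y$ and $Q'_Y$.

For (Y), we bound the number of independent common neighbours of a non-adjacent pair. For the three kinds of pairs just named, it is at most $s-1$. For $Q_Y$ and $Q'_{Y'}$ with $Y\ne Y'$, it is at most $|Y\cap Y'|\le3$. Any other pair inside $X$ has common neighbours only in the two cliques $\bigcup Q_Y$ and $\bigcup Q'_Y$. A vertex of $X$ and a vertex of one of these cliques have common neighbours only in that clique and at an $M$-neighbour. Any other pair with an end in $J_{uv}$ either has no common neighbour except $v$, or has its second end in a clique attached to $J_{uv}\cup\{u\}$. Finally, a vertex in any of the remaining big cliques has at most two independent neighbours. ∎

**Lemma 15.** *Let $V(H)$ be partitioned into $Z,\Lambda,U$. Suppose every vertex of $\Lambda$ has neighbourhood $Z$, the set $U$ spans at most one edge, and the vertices of $U$ complete to $Z$ form a clique, possibly empty. If $|Z|=1$ and $|\Lambda|\ge6$, or $|Z|=2$ and $|\Lambda|\geq4$, then $H$ is resistant.*

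*Proof.* The graph $F=H[Z\cup\Lambda]$ is resistant by Lemma 14. Let $G$ be the graph constructed for it. For each set $Z'$ of $|Z|$ vertices of $G$, fix a bijection with $Z$. Add a copy of $H[U]$ with every vertex replaced by a big clique, and join it to $Z'$ as in $H$.

The graph $F$ is symmetric in the vertices of $Z$. So in an $L$-variant, each copy of $F$ on the old vertices extends to a copy of $H$. This gives (N).

For (Y), let $\beta=1$ if some vertex of $U$ is complete to $Z$, and $\beta=0$ otherwise. In a copy of $H$ inside a $0$-variant, the set $Z'$ representing $Z$ has $|\Lambda|+\beta\geq 4$ independent common neighbours. A new vertex has at most three independent neighbours, so $Z'\subseteq V(G)$. The new common neighbours of $Z'$ form a clique, which is empty if $\beta=0$. Hence the old vertices contain a copy of $F$. ∎

### 4.3 Proof of Lemma 12

We first show that $H$ or $\overline H$ has a 3-connected set of at least six vertices. Questions of this kind were studied by Bollobás and Gyárfás [5]; here an edge count suffices.

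Suppose there is no such set. Then every induced subgraph of $H$ on at least six vertices has sides. One side has at most two vertices, since otherwise their union is 3-connected in $\overline H$. Deleting this side removes one vertex and at most two edges, or two vertices and at most five edges. By induction, starting from $j=4,5$, any $j\ge4$ vertices span at most $5(j-1)/2$ edges. The same holds in $\overline H$. So ten vertices span at most $22+22<\binom{10}2$ pairs, which is absurd.

By Lemma 11 we may assume that $H$ has no witness. By complementation we may assume that $H$ has a set $R$ as in Section 4.1. Put $T=V(H)\setminus R$. This set is nonempty, because $H$ has two non-edges.

**Case $|T|\ge3$.** Any three vertices of $T$ have at most two common non-neighbours in $R$, since otherwise $\overline H$ contains a witness on six vertices. Hence

$$\text{any three vertices of }T\text{ together have at least four neighbours in }R.\tag2$$

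Suppose the ears together have at least four neighbours in $R$. Choose $a$ among these neighbours with $\deg(a)$ minimum, and an ear $x$ adjacent to $a$. Choose $c,d$ among these neighbours outside $N(x)$. Then Lemma 13(i) applies.

Otherwise, by (2), there are one or two ears. Let $x$ be one of them, with neighbours $a,b\in R$. If both $a$ and $b$ had another neighbour in $T$, we could choose three vertices of $T$ including $x$ and such neighbours. Both $a$ and $b$ would be adjacent to two of the three. The three vertices send at most five edges to $R$, so they would have at most three neighbours there, contrary to (2). So we may assume $\deg(a)=1$. By (2) there are $c,d\notin\{a,b\}$ with positive $\deg$, and Lemma 13(i) applies.

**Case $|T|\le2$.** If $R$ has a non-edge $cd$ and some ear is adjacent to neither $c$ nor $d$, apply Lemma 13(ii).

Otherwise, let $\Lambda$ consist of the vertices of $R$ that are adjacent to the rest of $R$ and to no vertex of $T$. If $R$ is a clique, then $|\Lambda|\ge h-3|T|$. If $R$ has a non-edge $cd$, then each vertex of $T$ has at most one neighbour in $R\setminus\{c,d\}$, so $|\Lambda|\ge h-2-2|T|$. Thus $|\Lambda|\geq6$ when $|T|=1$, and $|\Lambda|\ge4$ when $|T|=2$.

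Apply Lemma 15 to $\overline H$ with $Z=T$ and $U=R\setminus\Lambda$. Its clique condition holds because only the ends of the non-edge of $H[R]$ can lie in $U$ and have no $H$-neighbour in $T$. ∎

## 5 Optimal hardness of Min Horn Deletion

### 5.1 A gap for monotone circuits

Let $\varphi$ have $n$ variables and at most $n$ clauses, and fix an integer $m\ge3$. Choose a prime $q$ between $(2nm)^m$ and $2(2nm)^m$, and a generator $\zeta$ of $\mathbb F_q^*$. Put $N=q^m$. For a binary string $v$ of length at most $n$ and for $y\in\mathbb F_q$, define
$$f_v(Y)=\sum_j v_jY^{j-1},\qquad \sigma_y(v)=\bigl(f_v(y),f_v(\zeta y),\dots,f_v(\zeta^{m-1}y)\bigr)\in\mathbb F_q^m .$$

The next lemma and its proof follow the analysis of the Reed–Solomon condenser in [11].

**Lemma 16.** *If $S\subseteq\mathbb F_q^m$ and $|S|<q^{m-1}$, then fewer than $N$ strings $v\in\{0,1\}^n$ satisfy $\sigma_y(v)\in S$ for all $y$.*

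*Proof.* Put $g=\lfloor q/(nm)\rfloor$, so that $g^m\ge q^{m-1}>|S|$. By linear algebra, some nonzero polynomial $Q(Y_1,\dots,Y_m)$ with all individual degrees below $g$ vanishes on $S$. For $v$ as in the statement, the polynomial $Q(f_v(Y),\dots,f_v(\zeta^{m-1}Y))$ has $q$ roots and degree below $q$, so it is zero.

Let $\theta$ be a root of $Y^{q-1}-\zeta$. Since $\theta^q=\zeta\theta$, it has degree $q-1\geq n$ over $\mathbb F_q$, and $f_v(\zeta^j\theta)=f_v(\theta)^{q^j}$. Hence the values $f_v(\theta)$ are distinct roots of $Q(Z,Z^q,\dots,Z^{q^{m-1}})$. This polynomial is nonzero because $g\leq q$, and its degree is below $N$. ∎

**Lemma 17.** *In polynomial time one can build a monotone circuit of size $O(N^7)$, with inputs indexed by $\mathbb F_q^m$, such that:*

- *if $\varphi$ is satisfiable, the circuit accepts some set of at most $q^2$ inputs;*
- *otherwise, it accepts no set of fewer than $q^{m-1}$ inputs.*

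*Proof.* The circuit builds an assignment bit by bit and refers to each prefix by a short fingerprint. Choose a prime $p$ with $nN^2<p\le2nN^2$. The *$r$-fingerprint* of $v$, for $r\in\mathbb F_p$, is $f_v(r)$ computed in $\mathbb F_p$.

A *test* $\tau$ is an element of $\mathbb F_q$ or a clause of $\varphi$. The *state* of a string $v$ for $y\in\mathbb F_q$ is $\sigma_y(v)$. Its state for a clause is the bit saying whether the partial assignment $v$ already satisfies that clause. If $v$ has length $i-1$ and state $\sigma$ for $\tau$, then the state of $v\beta$ depends only on $\tau,i,\sigma$ and the bit $\beta$. Denote it by $\delta_{\tau,i}(\sigma,\beta)$.

Write $X_\sigma$ for the inputs. For each $r\in\mathbb F_p$ we build a separate family of gates, in which $u,u'$ range over $\mathbb F_p$. Let $A_0[u,\tau,\sigma]$ be true exactly when $u=0$ and $\sigma$ is the state of the empty string. For $i=1,\dots,n$, put
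$$B_i[u,\beta]=\bigwedge_{y\in\mathbb F_q}\ \bigvee_{\sigma}\bigl(A_{i-1}[u,y,\sigma]\wedge X_{\delta_{y,i}(\sigma,\beta)}\bigr),$$
$$A_i[u',\tau,\sigma']=\bigvee_{\substack{u+\beta r^{i-1}=u'\\ \delta_{\tau,i}(\sigma,\beta)=\sigma'}}\bigl(B_i[u,\beta]\wedge A_{i-1}[u,\tau,\sigma]\bigr).$$
The output is the conjunction, over all $r$, of $\bigvee_u\bigwedge_{\text{clauses }\tau}A_n[u,\tau,1]$. The size is $O(p^2nqN)=O(N^7)$.

Suppose $w$ satisfies $\varphi$. Let $S$ consist of all $\sigma_y(v)$ with $v$ a nonempty prefix of $w$, so that $|S|\le nq\le q^2$. By induction on $i$, for every $r$ and $\tau$, the gate $A_i$ indexed by the fingerprint and state of the $i$-th prefix is true. Hence $S$ is accepted.

Conversely, suppose $S$ is accepted and $|S|<q^{m-1}$. Call $v$ *good* if $\sigma_y(v')\in S$ for every $y$ and every nonempty prefix $v'$ of $v$. Appending zeros does not change $f_v$, so good strings give fewer than $N$ polynomials by Lemma 16. Two distinct such polynomials agree at fewer than $n$ points of $\mathbb F_p$. We can therefore fix $r$ so that distinct good strings of equal length have distinct $r$-fingerprints.

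For this $r$ we claim that if $A_i[u',\tau,\sigma']$ is true, then some good string of length $i$ has fingerprint $u'$ and state $\sigma'$ for $\tau$. This is clear for $i=0$.

For $i>0$, take a true term $B_i[u,\beta]\wedge A_{i-1}[u,\tau,\sigma]$. By induction, its second factor gives a good string $v$ with fingerprint $u$ and state $\sigma$. For each $y$, its first factor gives a good string $v_y$ of length $i-1$ with fingerprint $u$ and with $\sigma_y(v_y\beta)\in S$. By the choice of $r$, every $v_y$ equals $v$. So $v\beta$ is good, which proves the claim.

Finally, for some $u$ all the gates $A_n[u,\tau,1]$ with $\tau$ a clause are true. The unique good string of length $n$ with fingerprint $u$ then satisfies every clause. ∎

### 5.2 From circuits to Horn constraints

Min Horn Deletion charges for gates as well as inputs. We make the cost of the gates negligible by composing the circuit with itself.

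*Proof of Theorem 3.* Give the circuit of Lemma 17 fan-in two. Replace the constant false by the conjunction of all inputs; this affects no set of fewer than $N$ inputs.

Introduce a variable for each gate and each input. Encode $g=g_1\vee g_2$ by the clause $g\to g_1\vee g_2$, and $g=g_1\wedge g_2$ by $g\to g_1$ and $g\to g_2$. The constant true needs no clause. In a satisfying assignment, the output variable can be true only if the set of true inputs is accepted.

Arrange copies of this formula in a complete $N$-ary tree with $m$ levels. Each input of a non-leaf copy implies the output of its own child. Add a unit clause for the output of the root. The number $V$ of variables satisfies $N^m\le V=O(N^{m+6})$.

Suppose $\varphi$ is satisfiable. Activate the root, and evaluate every active copy on an accepted set of at most $q^2$ inputs. Activate the children of the true inputs, and set all variables of inactive copies to false. At most $2q^{2(m-1)}\le2N^2$ copies are active. So the true variables, and also their occurrences in clauses, number $O(N^9)$.

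If $\varphi$ is unsatisfiable, every copy with a true output has at least $q^{m-1}$ true inputs. The last level then has at least $q^{(m-1)m}=N^{m-1}$ true inputs.

For $m$ large in terms of $\varepsilon$, and for large $n$, these bounds give the theorem. ∎

We will use two further features of this construction. There is only one unit clause, and it is positive. In the satisfiable case, the true variables have at most $V^\varepsilon$ occurrences in total.

### 5.3 From Min Horn Deletion to $K_n\setminus e$

*Proof of Theorem 4.* Take the formula just constructed. Replace each clause $x\to y\vee z$ by
$$x\to y'\vee z',\qquad y'\to y\vee y,\qquad z'\to z\vee z,$$
with fresh variables $y',z'$. Every satisfying assignment of the new formula satisfies the old one.

In the satisfiable case, extend the good assignment by $y'=x\wedge y$ and $z'=x\wedge z$. The true variables then have $O(V^\varepsilon)$ occurrences. Moreover, no three-position clause has exactly one position holding a true variable.

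Build a network for $H=K_n\setminus e$ with one free pair per variable, whose absence will mean "true". There are three kinds of gadgets:

- a *start*, whose only port is an edge;
- a *step*, whose input port is the non-edge and whose output port is an edge disjoint from it;
- a *choice*, whose input port is the non-edge and whose two output ports are edges.

Identify the port of one start with the pair of the variable in the unit clause. For each clause $x\to y\vee z$, take a choice. Run a wire of $h+2$ steps from the pair of $x$ to its input, and such wires from its outputs to the pairs of $y$ and $z$. In each wire, the output of one step is the input of the next. Let $G$ be the resulting graph for $L=\lfloor V^{1-\varepsilon}\rfloor$, with all free pairs present.

Suppose $G$ has an editing solution of size at most $L$. By Lemma 8(a), the port of the start is absent, and every step or choice with an absent input has an absent output. So the absent variable pairs define a satisfying assignment with at most $L$ true variables. In the unsatisfiable case, therefore, $\mathsf{OPT}>L$ for both deletion and editing.

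In the satisfiable case, delete the pairs of the true variables and all ports on the wires that meet them. This takes $O(V^\varepsilon)$ deletions. Each step loses zero or two ports, each choice loses zero, two or three, and the start loses its port. So no gadget or guard has the same number of edges as $H$. Since $H$ is 3-connected, Lemma 8(b) shows that the result is $H$-free.

As $\varepsilon$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 1.* The positive cases were noted in Section 2.2. If $H$ has at least two edges and two non-edges, apply Lemmas 12 and 7. The remaining negative cases follow from Theorem 4 and complementation. ∎

## 6 Approximation algorithms for two small graphs

Both algorithms take a parameter $k$. We show that they produce a solution of size $O(k^4)$ whenever $k\ge\mathsf{OPT}$. To obtain Theorem 5, try all $k\le|V(G)|^2$, abandon runs that make no progress, and return the best solution found.

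### 6.1 The prison

A *block* of a prison-free graph is an inclusion-maximal set that induces a complete multipartite graph with at least four classes. We use two facts from [2]: a vertex outside a block has neighbours in at most one of its classes, and distinct blocks share no edge. In particular, a block consists of the vertices with at least two neighbours in any fixed triangle of it.

Let $G^*$ be the result of an optimal solution. Let $D$ be the set of at most $2k$ ends of the changed pairs.

**Finding heavy blocks.** For each triangle $\Delta$ of $G$ that lies in a $K_4$, let $B(\Delta)$ be the set of vertices with at least two neighbours in $\Delta$. For each set $B$ obtained in this way, take a maximal family of vertex-disjoint such triangles with $B(\Delta)=B$. Call $B$ *heavy* if this family has more than $2k$ members.

Every heavy set is a block of $G^*$, because one of its triangles avoids $D$. Call the other blocks of $G^*$ *light*. In a light block $B$, every triangle of $G^*$ that avoids $D$ has $B(\Delta)=B$. So some set of at most $2k+6k$ vertices meets all triangles of $G^*[B]$, and each $K_4$ has an edge inside this set. Therefore

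$$\text{a light block contains at most }32k^2\text{ edge-disjoint copies of }K_4.\tag3$$

**Repairing heavy blocks.** A pair lying in two heavy sets is a non-edge of $G^*$. Call such pairs *shared*, and delete those that are edges. Now each pair on which the current graph differs from $G^*$ lies in at most one heavy set.

For each heavy set $B$, compute a partition $\pi_B$ into *parts* from the complement of the current graph on $B$. For deletion, take its components, which refine the classes of $G^*[B]$. For editing, apply to it the 4-approximation for Cluster Editing of [8].

Summed over all $B$, the partitions disagree with the classes of $G^*$ on at most $5k$ pairs. Suppose $u,v$ lie in different parts but in the same class. For every $w$ in the part of $u$, there is a disagreement on $uw$ or on $vw$. By symmetry, both parts are *small*, meaning that they have at most $5k$ vertices.

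We will mark some small parts. At all times, the graph on $B$ is set to the complete multipartite graph obtained from $\pi_B$ by uniting its marked parts. Initially, whenever $\pi_B$ separates a shared pair, mark the two parts concerned. This marks at most $10k$ parts and keeps every shared pair a non-edge, so the rules for different heavy sets are consistent. In the deletion problem no edge is added.

**Removing the remaining prisons.** While there is a prison, perform one *round*, treating each of its eight edges as follows. If the edge lies in no heavy set, delete it. If it joins two small parts of a heavy set, mark both parts.

Before the first round, at most $6k$ edges are present that are not in $G^*$. A round deletes every such edge of its prison. So at most $6k$ rounds involve such an edge; call them *useful*.

In any other round, all eight edges belong to $G^*$. The $K_4$ of the prison lies in a block $B$. So does the fifth vertex, since it is adjacent to two classes. Complete multipartite graphs are prison-free, so $B$ is light and some edge of $G^*[B]$ is currently missing. The round deletes exactly eight edges, all from $G^*[B]$.

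Hence the first missing edge of such a block was absent from $G$ or was deleted in a useful round. Only $O(k)$ light blocks are therefore involved, and by (3) their rounds delete $O(k^3)$ edges.

In total $O(k)$ parts are marked. They contain $O(k^2)$ vertices, so uniting them deletes $O(k^4)$ edges. This proves Theorem 5(a). ∎

### 6.2 Cographs

A *module* is a vertex set whose members have the same neighbours outside it. We use two standard facts. A cograph is described by a *cotree*, in which union nodes and join nodes alternate. If a graph on at least two vertices and its complement are both connected, then its maximal proper modules partition its vertices, and the quotient graph has only trivial modules.

The algorithm stops on a single vertex. If $G$ or $\overline G$ is disconnected, it recurses on the vertex sets of the components. Otherwise it performs a *cut step*:

1. Contract every maximal proper module, keeping parallel edges.
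2. Group the contracted vertices into classes, two being equivalent if they are joined by $k+1$ edge-disjoint paths.
3. Delete all edges of $G$ between different classes, and recurse on each class.

The output is a cograph. We show that there are at most $k$ cut steps and that each deletes $O(k^3)$ edges.

Consider a cut step. As observed in [10], some optimal solution keeps the maximal proper modules as modules. Indeed, in each module we may give every vertex the outside neighbourhood of the member that loses the fewest outside edges; cographs are closed under this substitution. Let $Q$ be the quotient of $G$, and let $Q^*\subseteq Q$ be the quotient of the resulting cograph.

The complement of $Q^*$ is connected, so $Q^*$ is disconnected. Between its components there is at least one edge of $G$ and there are at most $k$, all belonging to the optimal solution. The cut step deletes them. So the sum of the optima of the current subproblems drops by at least one. This sum never increases, so there are at most $k$ cut steps.

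If there are $r$ classes, then $r-1$ cuts of size at most $k$ separate them all. It remains to prove that $r=O(k^2)$.

The graph $Q^*$ has at most $k+1$ components, each of diameter at most two. For any edge cut of such a component, one side has all its vertices incident with the cut. Each vertex on that side has degree at most the size of the cut. Hence all vertices of one component with $Q^*$-degree greater than $k$ lie in one class.

To count the other vertices, let $D$ consist of the at most $2k$ ends of the edges in $E(Q)\setminus E(Q^*)$. Consider a node on a path from the root of the cotree of $Q^*$ to $D$. Its children containing no vertex of $D$ together form a proper module of $Q$, so they contain at most one vertex. Thus each vertex outside $D$ is a child of such a node, and distinct vertices outside $D$ have distinct parents.

A vertex of degree at most $k$ has at most $k$ join ancestors, and hence at most $2k+1$ ancestors. So there are at most $2k+2k(2k+1)$ such vertices, and $r=O(k^2)$. This proves Theorem 5(b). ∎

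## 7 Conclusions

We have classified the existence of $\mathrm{poly}(\mathsf{OPT})$-approximations for deletion, completion and editing for all $H$ on at least ten vertices. We have also determined the approximability of Min Horn Deletion up to a factor $V^{\varepsilon}$.

The classification of small graphs remains incomplete. By Theorems 1 and 5, the least number of vertices from which the dichotomy holds is between six and ten, and we have not determined it. By Theorems 2 and 4, every unresolved graph has at most nine vertices and no witness.

For $K_n\setminus e$ our reduction increases the optimum polynomially. It therefore leaves open whether a $\mathrm{poly}(\mathsf{OPT})$-approximation in time $2^{o(\mathsf{OPT})}n^{O(1)}$ exists in that case.
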